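# A Short Proof for Distinct Sampling on Sliding Windows with Near-Duplicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang (PODS 2018) showed how to sample a distinct element from a sliding window of size $w$ when near-duplicates count as one element. On a stream of length $m$ their algorithm takes $O(\log w\log m)$ words. We give a short proof of this theorem. Our algorithm keeps a single list of randomly ranked points, and it needs no grid, hash function or hierarchy of sample rates. The same proof works in every metric space and replaces the amortized time bound by a bound on every update.

## 1 Introduction

One object often enters a data stream many times, in slightly different forms. A sampler that takes these forms for different objects will favor the objects with many copies. The usual remedy for repetition is to hash each item, but near-duplicates receive unrelated hash values.

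Chen and Zhang [CZ18] overcame this obstacle for points in Euclidean space of constant dimension. Their main technical result is a sampler for sliding windows. This note reproves that result from first principles.

**The Noisy Data Model and Problems.** Fix a threshold $\alpha>0$. A dataset is *well-separated* if any two of its points are at distance at most $\alpha$ or more than $2\alpha$. Points within distance $\alpha$ are *near-duplicates*. By the triangle inequality this is an equivalence relation, and its classes are called *groups*.

**Definition 1.1 (robust $\ell_0$-sample).** A robust $\ell_0$-sample of a well-separated dataset with $n$ groups is a random point of the dataset that lies in each group with probability $1/n$.

**Computational Models.** The stream $p_1,\dots,p_m$ is fixed in advance, and its points arrive one at a time. We treat different arrivals as different points even if their coordinates agree. A query asks for a sample of the current *window*, which we assume to be nonempty. There are three kinds of window:

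- the *infinite window* holds all points so far;
- the *sequence-based* sliding window holds the last $w$ points;
- the *time-based* sliding window holds the points of the last $w$ time steps.

As in the analysis of [CZ18], $m$ is known and a sliding window contains at most $w$ groups. A word holds a coordinate, a timestamp or $O(\log m)$ bits.

An algorithm *outputs a robust $\ell_0$-sample at every time step with probability $1-\delta$* if, outside a single failure event of probability at most $\delta$, all its answers coincide with exact samples in the sense of Definition 1.1. Section 2.3 shows how to meet two stricter readings of this guarantee.

**Our Contributions.**

1. We reprove the sliding window theorem of [CZ18, Section 2.2.2], with the same space, time and success probability, for both kinds of sliding window (Section 2.2). Their infinite window theorem follows along the way (Section 2.1).
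2. The proof uses only the fact that the groups are equivalence classes. It therefore also gives their guarantee for general datasets (Section 3), and it removes their extra separation assumption in high dimensions (Section 4).

**Related Work.** The noisy stream model is due to D. Chen and Zhang [CZ16]. Zhang [Z25] gave sublinear-space algorithms for counting and sampling in general metric spaces. Recent papers study counting under inner-product assumptions [TCT26] and similarity relations that need not be transitive [LZ26, Z26]. We know of no earlier simplification of the sliding window theorem.

Our algorithm combines two known ideas.

The first is to discard the stored copy of an item whenever the item recurs, and to sample it again with fresh randomness. This idea comes from the distinct elements algorithm of Chakraborty, Vinodchandran and Meel [CVM22]. Knuth [K23] recast their algorithm with random ranks, and Algorithm 1 below is essentially his buffer.

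The second is the priority sampling of Babcock, Datar and Motwani [BDM02], which keeps a point until a later point outranks it. Waiting for $k$ such points gives the *$k$-skyband*, which Mouratidis, Bakiras and Papadias [MBP06] maintain with counters. Our estimate of its size is the standard one (see, e.g., [BCH+25]), and we include the proof.

What we add is the analysis of the combination, in Lemmas 2.3 and 2.5.

**Techniques Overview.** Give each point an independent random rank, and represent each group by its *last* point. The representative of smallest rank is an exact sample. Last points are convenient because we can see a stored point stop being last: a near-duplicate of it arrives.

There is one difficulty. We may discard a point because other points outrank it, and those points may later be replaced by near-duplicates with larger ranks. The discarded point could then be the correct answer. We therefore discard a point only when $k=\Theta(\log m)$ stored points outrank it. An initial part of the window has no more groups than the whole window. By symmetry, the chance that $k$ of its representatives outrank all the final representatives is at most $2^{-k}$.

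*Comparison with [CZ18].* Chen and Zhang judge a group by its first point. To recognize first points they hash the cells of a grid, and they store rejected groups near the sampled cells. For sliding windows they run this scheme at about $\log w$ sample rates, over a changing partition of the window that is maintained by cascading splits and merges. They then equalize the rates at query time. None of these steps is needed here.

**Preliminaries.** Logarithms are binary, and $m,w\ge2$. Throughout,
$$k=\lceil 7\log m\rceil .$$
A *block* is a nonempty run $p_a,\dots,p_t$ of consecutive points, so every window is a block.

## 2 Well-Separated Datasets in Constant Dimensions

On arrival, each point $p$ receives an independent *rank* $r(p)$, uniform in $(0,1)$. We analyze the algorithms with real ranks, but they generate only the first $k$ bits of each. This changes no comparison unless two of these $k$-bit strings coincide, which has probability at most $m^22^{-k}$.

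**Definition 2.1 (representatives, winner).** For a block $W$, let $\mathrm{Rep}(W)$ be the set of points of $W$ that have no later near-duplicate in $W$. The *winner* of $W$ is the point of smallest rank in $\mathrm{Rep}(W)$.

The set $\mathrm{Rep}(W)$ has exactly one point from each group that meets $W$, and it does not depend on the ranks. Hence **the winner of $W$ is an exact robust $\ell_0$-sample of $W$.** Both algorithms aim to return it.

### 2.1 Infinite Window

> **Algorithm 1.** Start with $T=\emptyset$. When a point $p$ arrives:
>
> 1. Delete from $T$ the near-duplicate of $p$, if there is one.
> 2. Draw $r(p)$ and add $p$ to $T$.
> 3. *(Prune.)* If $|T|>k$, delete the point of largest rank.
>
> On a query, return the point of smallest rank in $T$.

**Correctness and Complexity.**

**Theorem 2.2.** *On a well-separated dataset in constant dimension, Algorithm 1 outputs a robust $\ell_0$-sample at every time step with probability at least $1-1/m$. It takes $O(\log m)$ words and $O(\log m)$ time per point.*

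We state the key lemma for all blocks, so that it also serves for sliding windows.

**Lemma 2.3.** *With probability at least $1-m^32^{-k}$, the following holds for every block $W$ and every prefix $W'$ of $W$: fewer than $k$ points of $\mathrm{Rep}(W')$ have smaller rank than the winner of $W$.*

*Proof.* Fix $W$ and $W'$. Put $A=\mathrm{Rep}(W)$ and $B=\mathrm{Rep}(W')\setminus A$. Every group that meets $W'$ also meets $W$, so $|B|\le|A|$.

If the claim fails for this pair, then $|B|\ge k$ and the $k$ points of smallest rank in $A\cup B$ all lie in $B$. The ranks put the fixed set $A\cup B$ in uniformly random order, so this has probability
$$\prod_{i=0}^{k-1}\frac{|B|-i}{|A|+|B|-i}\le 2^{-k}.$$
There are at most $m^3$ pairs $(W,W')$, and a union bound completes the proof. ∎

*Proof of Theorem 2.2.* Assume the event of Lemma 2.3, and let $u$ be the winner of the current window $W$. Step 1 keeps $T\subseteq\mathrm{Rep}(W)$ and has not deleted $u$. If $u$ had been pruned when $p_s$ arrived, then $k$ points of $\mathrm{Rep}(p_1,\dots,p_s)$ would have smaller rank than $u$, contrary to the lemma. So $u\in T$, and $u$ is returned.

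Including ties, the failure probability is at most $(m^3+m^2)2^{-k}\le1/m$. The space and time bounds hold because $|T|\le k+1$. ∎

### 2.2 Sliding Windows

**The Algorithm.** Say that $q$ *dominates* $p$ if $q$ arrives after $p$ and $r(q)<r(p)$. This relation is transitive. We now delete expired points, and we count only dominators when pruning.

> **Algorithm 2.** Start with $T=\emptyset$, and delete points from $T$ as they expire. When a point $p$ arrives:
>
> 1. Delete from $T$ the near-duplicate of $p$, if there is one.
> 2. Draw $r(p)$ and add $p$ to $T$.
> 3. *(Prune.)* Delete, simultaneously, all points that have at least $k$ dominators in $T$.
>
> On a query, return the point of smallest rank in $T$.

The two kinds of sliding window differ only in the test for expiry.

**Correctness and Complexity.** We now prove the main theorem.

**Theorem 2.4.** *On a well-separated dataset in constant dimension, with a sequence-based or time-based sliding window, the following holds with probability at least $1-1/m$. Algorithm 2 outputs a robust $\ell_0$-sample at every time step, never occupies more than $O(\log w\log m)$ words, and processes every point in $O(\log w\log m)$ time.*

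Let $W$ be the current window. A point leaves $\mathrm{Rep}(W)$ exactly when it expires or a near-duplicate of it arrives. Apart from pruning, these are also the only ways to leave $T$. This gives the following fact.

**Fact 1.** *After every update, $T\subseteq\mathrm{Rep}(W)$, and every point of $\mathrm{Rep}(W)\setminus T$ has been pruned.*

The next two lemmas bound the size of $T$.

**Lemma 2.5.** *After every update, each point of $T$ has fewer than $k$ dominators in $\mathrm{Rep}(W)$.*

*Proof.* By transitivity, when a point is pruned, every stored point that it dominates is pruned with it.

Let $p\in T$, and let $q\in\mathrm{Rep}(W)$ dominate $p$. The point $p$ has been stored since before $q$ arrived, so $q$ has not been pruned. By Fact 1, $q\in T$. Finally, $p$ has fewer than $k$ dominators in $T$, because it survived the latest pruning. ∎

**Lemma 2.6.** *With probability at least $1-m^22^{-k}$, we have $|T|\le k(3+2\ln w)$ after every update.*

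*Proof.* Fix a window $W$, and list $\mathrm{Rep}(W)$ from newest to oldest as $q_1,\dots,q_n$, where $n\le w$. Let $D_i\in\{0,\dots,i-1\}$ be the number of dominators of $q_i$ in this list. The $n!$ orderings of the ranks correspond bijectively to the $n!$ possible sequences $(D_1,\dots,D_n)$. Hence the $D_i$ are independent and uniform.

Let $Z$ be the number of indices $i$ with $D_i<k$. Lemma 2.5 gives $|T|\le Z$. Since $\Pr[D_i<k]\le k/i$,
$$\mathbf E\big[2^Z\big]\le\prod_{i=1}^n\Big(1+\frac ki\Big)\le e^{k(1+\ln w)}\le 2^{2k(1+\ln w)}.$$
By Markov's inequality, $\Pr[Z>k(3+2\ln w)]\le2^{-k}$. A union bound over the at most $m^2$ windows completes the proof. ∎

*Proof of Theorem 2.4.* Assume the events of Lemmas 2.3 and 2.6, and assume that the $k$-bit ranks have no ties. These assumptions fail with total probability at most
$$(m^3+2m^2)\,2^{-k}\le\frac1{2m^2}.\tag{1}$$

*Correctness.* Let $u$ be the winner of the current window $W=(p_a,\dots,p_t)$. Suppose that $u$ was pruned when $p_s$ arrived. At that moment $u$ had $k$ dominators in $T$. They came after $u$, and each was the latest point of its group. So they lie in $\mathrm{Rep}(p_a,\dots,p_s)$ and have smaller rank than $u$, contrary to Lemma 2.3. Fact 1 now gives $u\in T\subseteq\mathrm{Rep}(W)$, so the algorithm returns $u$.

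*Space and time.* Keep $T$ as a list in order of arrival. With each point store its rank, its timestamp and a counter of its dominators in $T$. Steps 1 and 2 update the counters in a constant number of scans. Expiry, pruning and a query take one scan each. Expiry and pruning change no surviving counter, since a point that leaves in either way takes with it all the stored points that it dominates. The space and the time per operation are therefore $O(|T|+1)$, which is $O(\log w\log m)$ by Lemma 2.6. ∎

### 2.3 Discussions

The proof is complete. For readers who prefer a stricter reading of the sampling guarantee, we derive two from (1). Put $\delta=1/(2m^2)$, and consider a query whose window $W$ has $n\le m$ groups.

**Uniformity Conditioned on Success.** Let $E$ be the event that the assumptions in the proof of Theorem 2.4 hold under all $n$ cyclic shifts of the ranks on $\mathrm{Rep}(W)$. Then $\Pr[E]\ge1-n\delta\ge1-1/m$. On $E$ the algorithm returns the winner, and $E$ is invariant under the shifts. Conditioned on $E$, the answer is therefore exactly uniform.

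**Uniformity without Conditioning.** Here, as in [CZ18], the space bound holds only with high probability. The sampling error can formally be moved into that exception.

Break ties by arrival order. Algorithm 2 never prunes the newest point, so it always returns some $u\in\mathrm{Rep}(W)$. It returns each $u$ with a probability $\pi_u\le1/n+\delta$. For $\varepsilon=1/(2m)$ we thus have $(1-\varepsilon)\pi_u\le1/n$.

Now toss a coin before the stream starts. With probability $1-\varepsilon$, run Algorithm 2. Otherwise store the whole stream, compute the $\pi_u$ at each query by enumerating the $k$-bit ranks, and return $u$ with probability $(1/n-(1-\varepsilon)\pi_u)/\varepsilon$. Every answer is then exactly uniform. The space and time bounds hold throughout with probability at least $1-\varepsilon-\delta\ge1-1/m$.

## 3 General Datasets

For a set $W$ that need not be well-separated, let $F_0(W,\alpha)$ be the least number of parts of diameter at most $\alpha$ into which $W$ can be partitioned. Fix a grid of side $\alpha/\sqrt d$ in $\mathbb R^d$. Run either algorithm with "in the same cell" as the near-duplicate relation.

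**Corollary 3.1.** *Let $d$ be constant. With the space, time and success probability of Theorems 2.2 and 2.4, the answer for each window $W$ is a random point $u\in W$ such that*
$$\Pr[\mathrm{dist}(u,p)\le\alpha]=\Theta\big(1/F_0(W,\alpha)\big)\quad\text{for all }p\in W.$$

*Proof.* Section 2 applies with cells as groups. The winner $u$ therefore lies in a uniformly random one of the $N$ cells that meet $W$.

The ball of radius $\alpha$ around $p$ contains the cell of $p$ and meets at most $K=(2\sqrt d+2)^d$ cells. So the probability in question lies between $1/N$ and $K/N$. Each cell has diameter at most $\alpha$, and each set of diameter at most $\alpha$ meets at most $K$ cells. Hence $F_0(W,\alpha)\le N\le K\cdot F_0(W,\alpha)$. ∎

## 4 High Dimensions

In $\mathbb R^d$, the theorem of [CZ18, Section 4] assumes that different groups are more than $d^{1.5}\alpha$ apart. For our algorithms, a distance of more than $2\alpha$ suffices.

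**Corollary 4.1.** *Theorems 2.2 and 2.4 hold for well-separated datasets in any metric space, if a stored point counts as one word and a distance evaluation as one step. In $\mathbb R^d$, the space and the time per point are thus $O(d\log m)$ for the infinite window and $O(d\log w\log m)$ for sliding windows.*

*Proof.* Section 2 uses the dimension only to bound the cost of storing a point and of computing a distance. ∎

## 5 Concluding Remarks

Priority sampling handles near-duplicates after two changes: each new point replaces the stored point of its group, and a point is pruned only when it has $\Theta(\log m)$ dominators. We have not revisited the $F_0$ estimates or the experiments of [CZ18]. We do not know whether the product $\log w\log m$ is necessary for failure probability $1/m$.
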